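\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BV}{\mathsf{BV}}
\newcommand{\SBV}{\mathsf{SBV}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\seq}{\mathbin{\triangleleft}}
\newcommand{\aid}{\mathsf{ai}{\downarrow}}
\newcommand{\aiu}{\mathsf{ai}{\uparrow}}
\newcommand{\qd}{\mathsf{q}{\downarrow}}
\newcommand{\qu}{\mathsf{q}{\uparrow}}
\newcommand{\sw}{\mathsf{s}}
\newcommand{\AF}{\mathsf{AF}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\CE}{\stackrel{\mathsf{CE}}{\rightsquigarrow}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\up}{\mathord{\uparrow}}
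\newcommand{\defn}[1]{\textbf{\itshape #1}}

\title{Cut Elimination and Yanking in BV: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acclavio, Stra\ss burger and Zamdzhiev have shown that cut elimination in the
logic $\BV$ acts on atomic flows by yanking. Their proof follows the flow
through every case of the splitting lemma and of the constructions built on it.
We give a short, self-contained proof that needs no splitting lemma and no
calculation with flows. Once each component of the flow has its own atom, the
conclusion leaves only one possible flow for a cut-free proof. The existence of
such a proof comes from a recursion on formulas, extracted from a model of
Atkey and Kokke. The argument applies to every cut elimination procedure that
ignores the names of atoms, and to all derivations with a tensor-free premise.
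\end{abstract}

\section{Introduction}

Guglielmi's system $\BV$~\cite{Gug} has the two connectives $\otimes$ and
$\parr$ of multiplicative linear logic, and a third one, $\seq$, that is
self-dual and not commutative. Cut elimination for $\BV$ says that the two
\emph{up-rules} of the larger system $\SBV$ can be removed from any proof.

What survives of a proof when this is done? Acclavio, Stra\ss burger and
Zamdzhiev~\cite{ASZ} answer this with the \emph{atomic flow} $\AF(\Phi)$, a
diagram that records the course of the atoms in a derivation $\Phi$. Write
$\Y$ for \emph{yanking}, which straightens the zigzags of a flow, and
$\Phi\CE\Phi'$ if cut elimination by splitting turns the $\SBV$-proof $\Phi$
into the $\BV$-proof $\Phi'$. Their main theorem~\cite[Theorem~14]{ASZ} is
\begin{equation}\label{eq:main}
  \Phi\CE\Phi' \qquad\text{implies}\qquad \AF(\Phi')=\Y(\AF(\Phi)).
\end{equation}
It underlies their notion of proof identity and their soundness theorem for
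strong $\BV$-categories.

The proof in~\cite{ASZ} revisits the whole cut elimination argument. It adds an
equation between flows to the splitting lemma, which is an induction on proofs
over all the ways in which the last rule can meet a given subformula. It then
does the same for context reduction and for the removal of each up-rule. Some
such effort may seem unavoidable, because a conclusion does not determine a
flow: the formula $a\parr a^\perp\parr a\parr a^\perp$ has two $\BV$-proofs
that pair its atoms differently. But this ambiguity disappears if the atoms are
renamed apart \emph{before} the cuts are eliminated.

Building on this observation, we obtain the following.
\begin{enumerate}
\item A proof of~\eqref{eq:main}, and of the existence of $\Phi'$, that uses
  none of those four lemmas and does not assume cut elimination. Its core is an
  induction on formulas and one check for each inference rule. We never have to
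  examine how a rule instance overlaps with a subformula.
\item A more general statement. The implication~\eqref{eq:main} holds for every
  procedure that ignores the names of atoms. Moreover, a $\BV$-derivation with
  the yanked flow exists whenever the premise of $\Phi$ contains no $\otimes$.
  This is a special case of the conjecture in~\cite[Section~8]{ASZ}.
\end{enumerate}

The closest earlier work, apart from~\cite{ASZ}, is the semantic proof of cut
elimination by Atkey and Kokke~\cite{AK}. Following Okada's method~\cite{Oka},
they complete the cut-free system to an algebra by Day convolution and the Chu
construction. Their theorem is about provability and does not mention flows.
The sets $\sem A$ of Section~\ref{sec:ce} are the multiplicative part of their
model, and we claim no novelty for it. We unfold it into a single recursion and
verify that directly, without the intermediate algebraic structures. Giving
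each link its own variable is an old device in coherence
theory~\cite{KM}, and it appears for $\BV$ in the balanced formulas
of~\cite{NS}. Erasing atoms by substituting the unit is already done
in~\cite{Gug}. Acyclicity results related to our Lemma~\ref{lem:cycle} can be
found in~\cite{KM,SG}.

\paragraph*{Outline of the paper.}
Sections~\ref{sec:prelim} and~\ref{sec:flows} fix the definitions.
Section~\ref{sec:ce} proves cut elimination with no regard for flows, and
Section~\ref{sec:yank} deduces the main theorem by renaming.

\section{Preliminaries on BV}\label{sec:prelim}

Fix a countably infinite set of \defn{atoms} $a,b,\dots$. A \defn{literal} is
an atom $a$ or its negation $a^\perp$. \defn{Formulas} are built from literals
and the unit $\I$ with $\parr$, $\seq$ and $\otimes$. Negation is the
involution on formulas with $\I^\perp=\I$ and
\[
 (A\parr B)^\perp=A^\perp\otimes B^\perp,\qquad
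 (A\seq B)^\perp=A^\perp\seq B^\perp,\qquad
 (A\otimes B)^\perp=A^\perp\parr B^\perp .
\]
The \defn{equations} say that all three connectives are associative with unit
$\I$, and that $\parr$ and $\otimes$ are commutative. They generate a
congruence $\equiv$. The rules of $\SBV$, written from premise to conclusion,
are the equations in both directions and
\[
\begin{array}{lr@{\;\longrightarrow\;}l}
 \aid\colon & \I & a\parr a^\perp\\
 \sw\colon  & A\otimes(B\parr C) & (A\otimes B)\parr C\\
 \qd\colon  & (A\parr B)\seq(C\parr D) & (A\seq C)\parr(B\seq D)\\[1ex]
 \aiu\colon & a\otimes a^\perp & \I\\
 \qu\colon  & (A\seq B)\otimes(C\seq D) & (A\otimes C)\seq(B\otimes D).
\end{array}
\]
The system $\BV$ omits the \defn{up-rules} $\aiu$ and $\qu$.

A \defn{derivation} leads from its premise to its conclusion by finitely many
steps, each applying a specified rule to a specified subformula occurrence. A
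\defn{proof} is a derivation with premise~$\I$. The open deduction notation
of~\cite{ASZ} writes independent steps side by side. This affects neither
derivability nor flows, and everything below can be read in either notation.

We write $A\le B$ if there is a $\BV$-derivation from $A$ to $B$. This is a
preorder containing $\equiv$, and the three connectives are monotone for it.

\section{Atomic Flows and Linkings}\label{sec:flows}

Atomic flows are due to Guglielmi and Gundersen~\cite{GG}, and we present them
as graphs, as they do. In a derivation, $\aid$ creates two literal occurrences
and $\aiu$ destroys two. Every other occurrence passes through a step, either in
the surrounding context or inside one of the subformulas $A,B,C,D$ of the rule.

\begin{definition}
The \defn{atomic flow} $\AF(\Phi)$ of a derivation $\Phi$ is the following
directed multigraph. It has an \defn{input} vertex for each literal occurrence
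of the premise, an \defn{output} for each one of the conclusion, a \defn{cap}
for each $\aid$, and a \defn{cup} for each $\aiu$. Each edge, or \defn{wire},
follows one occurrence from the input or cap where it starts to the output or
cup where it ends, and is labelled by its literal. The ordered lists of inputs
and outputs form the \defn{boundary}. Flows are taken up to isomorphisms that
preserve the labels and the boundary.\footnote{In~\cite{ASZ}, flows are given by
generators and equations. The equations are those of symmetric monoidal
categories, and two more which make the legs of caps and cups unordered. The
two presentations agree, because two composites of generators are equal in a
free symmetric monoidal category exactly when their string diagrams are
isomorphic~\cite[Chapter~2]{JS}.}
\end{definition}

Boundary vertices have degree one, and caps and cups have degree two. Ignoring
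directions, every component is therefore a \defn{cycle} or a \defn{path} between
two boundary vertices. The paths pair off the boundary, and we call this pairing
the \defn{linking}. All wires of a component are labelled $a$ or $a^\perp$ for a
single $a$, the \defn{atom of the component}.

A \defn{yanking step} applies to a cap and a cup joined by exactly one wire. It
deletes the two vertices and this wire, and fuses the other wire entering the
cup with the other wire leaving the cap. Since vertices are lost, yanking
terminates. We write $\Y(\phi)$ for the normal form of $\phi$. It will only be
needed in the following situation.

\begin{lemma}\label{lem:link}
A flow without cycles has a unique normal form, and this normal form is
determined by the boundary and the linking.
\end{lemma}
\begin{proof}
Yanking preserves the boundary, the linking and the absence of cycles. In a
normal flow without cycles, no wire joins a cap to a cup. So a path between an
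input and an output is a single wire, a path between two outputs is a single
cap, and a path between two inputs is a single cup.
\end{proof}

\section{Cut Elimination. Without Splitting.}\label{sec:ce}

An \defn{up-set} is a set of formulas that is upward closed for $\le$. Put
$\up A=\{K\mid A\le K\}$. For up-sets $X,Y$ and $\odot\in\{\parr,\seq\}$, put
\[
 X\odot Y=\{M\mid K\odot L\le M\text{ for some }K\in X,\ L\in Y\}.
\]
Both operations are monotone, and $\up A\odot\up B=\up(A\odot B)$. By the
equations, both are associative with unit $\up\I$, and $\parr$ is commutative.
The rule $\qd$ gives
\begin{equation}\label{eq:q}
 (X\seq Z)\parr(Y\seq W)\;\subseteq\;(X\parr Y)\seq(Z\parr W).
\end{equation}

We attach an up-set $\sem A$ to each formula $A$. One should think of it as the
set of consequences of~$A$.

\begin{definition}\label{def:sem}
If $A$ is a literal or $\I$, let $\sem A=\up A$. Further, let
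\begin{gather*}
 \sem{A\parr B}=\sem A\parr\sem B,\qquad\qquad
 \sem{A\seq B}=\sem A\seq\sem B,\\
 \sem{A\otimes B}=\{K\mid \up K\parr\sem{A^\perp}\subseteq\sem B
   \ \text{ and }\ \up K\parr\sem{B^\perp}\subseteq\sem A\}.
\end{gather*}
\end{definition}

This is a recursion on the number of connectives, which negation preserves. By
the last clause, we have for every up-set $X$
\begin{equation}\label{eq:intro}
 X\subseteq\sem{A\otimes B}\quad\iff\quad
 X\parr\sem{A^\perp}\subseteq\sem B\ \text{ and }\
 X\parr\sem{B^\perp}\subseteq\sem A ,
\end{equation}
and in particular
\begin{equation}\label{eq:elim}
 \sem{A\otimes B}\parr\sem{A^\perp}\subseteq\sem B
 \qquad\text{and}\qquad
 \sem{A\otimes B}\parr\sem{B^\perp}\subseteq\sem A .
\end{equation}

\begin{lemma}\label{lem:id}
Every formula $F$ satisfies
\textup{(i)}~$\sem F\parr\sem{F^\perp}\subseteq\up\I$ and
\textup{(ii)}~$F\in\sem F$.
\end{lemma}
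\begin{proof}
(i) We use induction on the number of connectives. The unit is trivial, and for
literals we use $\aid$. For $F=A\seq B$, by~\eqref{eq:q},
\[
 \sem F\parr\sem{F^\perp}\subseteq
 (\sem A\parr\sem{A^\perp})\seq(\sem B\parr\sem{B^\perp})\subseteq\up\I .
\]
Otherwise one of $F$ and $F^\perp$ is a tensor $A\otimes B$, and
by~\eqref{eq:elim},
\[
 \sem F\parr\sem{F^\perp}=\sem{A\otimes B}\parr\sem{A^\perp}\parr\sem{B^\perp}
 \subseteq\sem B\parr\sem{B^\perp}\subseteq\up\I .
\]

(ii) Again we use induction, and only $F=A\otimes B$ is not immediate. Let
$L\in\sem{A^\perp}$. Since $A\in\sem A$, part~(i) gives $\I\le A\parr L$. Using
$\sw$, we get
\[
 B\;\equiv\;B\otimes\I\;\le\;B\otimes(A\parr L)\;\le\;(A\otimes B)\parr L .
\]
As $B\in\sem B$, this shows $\up F\parr\sem{A^\perp}\subseteq\sem B$. The other
condition is symmetric.
\end{proof}

Write $P\sqsubseteq Q$ if both $\sem Q\subseteq\sem P$ and
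$\sem{P^\perp}\subseteq\sem{Q^\perp}$.

\begin{lemma}\label{lem:sound}
If there is an $\SBV$-derivation from $P$ to $Q$, then $P\sqsubseteq Q$.
\end{lemma}
\begin{proof}
The relation $\sqsubseteq$ is a preorder, and negation reverses it. The
connectives are monotone for it, because each clause of
Definition~\ref{def:sem} is monotone in $\sem A,\sem B$ and antitone in
$\sem{A^\perp},\sem{B^\perp}$. So it suffices to treat a single rule instance
$P\longrightarrow Q$ with no context.

\emph{Equations.} Negating both sides of an equation yields an equation, so we
only need $\sem P=\sem Q$. For $\parr$ and $\seq$ this was noted above. The
clause for $\otimes$ is symmetric in $A$ and $B$, which gives commutativity.
By~\eqref{eq:intro}, $X\subseteq\sem{A\otimes\I}$ holds iff
$X\parr\sem{A^\perp}\subseteq\up\I$ and $X\subseteq\sem A$. The second condition
implies the first by Lemma~\ref{lem:id}(i), so $\sem{A\otimes\I}=\sem A$.
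By~\eqref{eq:intro} applied twice, $X\subseteq\sem{(A\otimes B)\otimes C}$ holds
iff
\begin{gather*}
 X\parr\sem{A^\perp}\parr\sem{B^\perp}\subseteq\sem C,\qquad
 X\parr\sem{A^\perp}\parr\sem{C^\perp}\subseteq\sem B,\\
 X\parr\sem{B^\perp}\parr\sem{C^\perp}\subseteq\sem A .
\end{gather*}
The formula $A\otimes(B\otimes C)$ leads to the same three conditions. It
follows that $\equiv$ preserves $\sem\cdot$.

\emph{The other five rules.} If $P\longrightarrow Q$ is an instance of one of
them, then so is $Q^\perp\longrightarrow P^\perp$, up to $\equiv$. This
exchanges $\aid$ with $\aiu$ and $\qd$ with $\qu$, and it fixes $\sw$. So we
only need $\sem Q\subseteq\sem P$.
\begin{itemize}
\item[$\aid$:] This is Lemma~\ref{lem:id}(i).
\item[$\qd$:] This is~\eqref{eq:q}.
\item[$\aiu$:] By~\eqref{eq:intro}, $\up\I\subseteq\sem{a\otimes a^\perp}$
  amounts to $\sem{a^\perp}\subseteq\sem{a^\perp}$ and $\sem a\subseteq\sem a$.
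\item[$\sw$:] Let $X=\sem{A\otimes B}\parr\sem C$. By~\eqref{eq:elim}, we have
  $X\parr\sem{A^\perp}\subseteq\sem B\parr\sem C$ and
  \[
   X\parr\sem{B^\perp\otimes C^\perp}\subseteq
   \sem{A\otimes B}\parr\sem{B^\perp}\subseteq\sem A .
  \]
  Hence $X\subseteq\sem{A\otimes(B\parr C)}$ by~\eqref{eq:intro}.
\item[$\qu$:] Let $X=\sem{A\otimes C}\seq\sem{B\otimes D}$. By~\eqref{eq:q}
  and~\eqref{eq:elim},
  \[
   X\parr\sem{A^\perp\seq B^\perp}\subseteq
   (\sem{A\otimes C}\parr\sem{A^\perp})\seq(\sem{B\otimes D}\parr\sem{B^\perp})
   \subseteq\sem{C\seq D}.
  \]
  Symmetrically, $X\parr\sem{C^\perp\seq D^\perp}\subseteq\sem{A\seq B}$. Hence
  $X\subseteq\sem{(A\seq B)\otimes(C\seq D)}$ by~\eqref{eq:intro}.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:ce}
If $P$ contains no $\otimes$ and there is an $\SBV$-derivation from $P$ to $Q$,
then there is a $\BV$-derivation from $P$ to $Q$.
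\end{proposition}
\begin{proof}
For such $P$, Definition~\ref{def:sem} gives $\sem P=\up P$. By
Lemmas~\ref{lem:id} and~\ref{lem:sound}, $Q\in\sem Q\subseteq\sem P$.
\end{proof}

\section{Renaming Forces Yanking}\label{sec:yank}

A step of a derivation puts only two constraints on literals. An occurrence that
passes through it stays the same, and the two occurrences in an $\aid$ or $\aiu$
are dual. Neither constraint relates different components of the flow. We may
therefore \defn{relabel} each component independently, replacing its atom by any
other atom. We may also \defn{erase} a component, replacing its literals by
$\I$. Its $\aid$- and $\aiu$-steps then become the equations
$\I\equiv\I\parr\I$ and $\I\otimes\I\equiv\I$. In both cases the result is again
a derivation.

\begin{lemma}\label{lem:cycle}
The flow of an $\SBV$-derivation has no cycle.
\end{lemma}
\begin{proof}
Suppose it has a cycle, with atom $a$, and erase all other components. Now the
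premise and the conclusion contain no literal, so both are equivalent to $\I$.
The first formula that contains a literal comes from an $\aid$ in a context
without literals, so it is equivalent to $a\parr a^\perp$. The remaining steps
give an $\SBV$-derivation from $a\parr a^\perp$ to $\I$. By
Proposition~\ref{prop:ce}, $a\parr a^\perp\le\I$. This is impossible, since no
rule of $\BV$ destroys a literal.
\end{proof}

A \defn{renaming} is a map $\rho$ from atoms to atoms, not necessarily
injective. It acts on formulas and derivations, and it changes nothing in a flow
except the labels. A derivation is \defn{separated} if distinct components of
its flow have distinct atoms. By relabelling, every derivation can be written as
$\rho\Theta$ with $\Theta$ separated.

\begin{lemma}\label{lem:rigid}
Let $\Theta$ be a separated $\SBV$-derivation, and let $\Psi$ be any
$\BV$-derivation with the same premise and conclusion. Then
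$\AF(\rho\Psi)=\Y(\AF(\rho\Theta))$ for every renaming $\rho$.
\end{lemma}
\begin{proof}
An atom that appears on the common boundary appears there exactly twice, at the
ends of one path of $\AF(\Theta)$. The two ends of a path of $\AF(\Psi)$ also
share their atom. So these two flows have the same linking, and hence so do
$\AF(\rho\Theta)$ and $\AF(\rho\Psi)$. By Lemmas~\ref{lem:cycle}
and~\ref{lem:link}, the latter two have the same normal form. Finally,
$\AF(\rho\Psi)$ has no cup, so it is already normal.
\end{proof}

The lemma does not ask where $\Psi$ came from. To apply it to a given cut
elimination procedure, we only need to be able to run the procedure on $\Theta$
in place of $\rho\Theta$.

\begin{definition}
Let $\rightsquigarrow$ be a relation between $\SBV$-derivations and
$\BV$-derivations that preserves premises and conclusions. It is \defn{uniform}
if, whenever $\rho\Theta\rightsquigarrow\Phi'$, there is a $\Psi$ with
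$\Theta\rightsquigarrow\Psi$ and $\rho\Psi=\Phi'$.
\end{definition}

The relation $\CE$ of~\cite[Notation~13]{ASZ} is defined by repeating the
following operation. Choose a topmost up-rule instance. Take the $\BV$-proof
above it apart, by a recursion on the context of the instance (context
reduction) which calls a recursion on proofs (splitting). Reassemble the pieces
by a fixed scheme, one for $\qu$ and one for $\aiu$. We need only the form of
this definition, and none of the results about it.

\begin{lemma}\label{lem:unif}
The relation $\CE$ is uniform.
\end{lemma}
\begin{proof}
Each clause of the definition consists of a test and an action. The test
concerns rule names, connectives, and the position of a step relative to a
distinguished subformula occurrence. It never compares the names of two atoms.
In particular, the atomic case of splitting asks whether the last step is the
$\aid$ that creates the distinguished \emph{occurrence}. So a clause that
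applies to the $\rho$-image of an input also applies to the input itself, at the
same positions.

The action builds the arguments of the recursive calls, and then the result,
from parts of the input and from results of earlier calls. It does so with
negation, connectives, composition and rule instances, all of which commute with
$\rho$. In particular, the new $\aid$ in the scheme for $\aiu$ takes its atom
from the $\aiu$ being removed. By induction on its length, every run on
$\rho\Theta$ is therefore the $\rho$-image of a run on
$\Theta$.\footnote{One may also read~\cite[Notation~13]{ASZ} as allowing any
pieces, however obtained, that recompose to a proof with the original flow, the
piece for the context being schematic in its hole. Such pieces lift along
$\rho$ as well: the equality of flows matches their wires with those of the
original proof, and we relabel them accordingly.}
\end{proof}

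The main theorem is now immediate.

\begin{theorem}\label{thm:main}
Let $\Phi$ be an $\SBV$-derivation from $P$ to $Q$.
\begin{enumerate}
\item If $\rightsquigarrow$ is uniform and $\Phi\rightsquigarrow\Phi'$, then
  $\AF(\Phi')=\Y(\AF(\Phi))$. In particular, this holds whenever
  $\Phi\CE\Phi'$.
\item If $P$ contains no $\otimes$, in particular if $\Phi$ is a proof, then
  there is a $\BV$-derivation $\Phi'$ from $P$ to $Q$ with
  $\AF(\Phi')=\Y(\AF(\Phi))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\Phi=\rho\Theta$ with $\Theta$ separated. For the first statement,
uniformity gives a $\BV$-derivation $\Psi$ with the premise and conclusion of
$\Theta$ such that $\Phi'=\rho\Psi$. This covers $\CE$ by
Lemma~\ref{lem:unif}. For the second statement, Proposition~\ref{prop:ce} gives
a $\BV$-derivation $\Psi$ with the premise and conclusion of $\Theta$, and we
put $\Phi'=\rho\Psi$. In both cases, apply Lemma~\ref{lem:rigid}.
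\end{proof}

The flow-preserving splitting lemma~\cite[Lemma~9]{ASZ}, where the original
proof begins, can now be read off at the end.

\begin{corollary}
Let $\Phi$ be a $\BV$-proof of $F\parr K$. If $F$ is an atom $a$, then
$a^\perp\le K$. If $F$ is $A\otimes B$ (resp.\ $A\seq B$), then there are $K_A$
and $K_B$ with $\I\le A\parr K_A$ and $\I\le B\parr K_B$ and
$K_A\parr K_B\le K$ (resp.\ $K_A\seq K_B\le K$). These derivations can be chosen
so that joining them by $\aid$, $\sw$ or $\qd$, as the case may be, gives a
proof of $F\parr K$ with flow $\AF(\Phi)$.
\end{corollary}
\begin{proof}
We may assume that $\Phi$ is separated, and rename afterwards.
Lemma~\ref{lem:sound} gives $\up\I\subseteq\sem{F^\perp\otimes K^\perp}$. So
$K\in\sem K\subseteq\sem{F^\perp}$ by Lemma~\ref{lem:id}(ii)
and~\eqref{eq:intro}. For $F=a$ this says $a^\perp\le K$. In the other cases it
provides $K_A\in\sem{A^\perp}$ and $K_B\in\sem{B^\perp}$ with the required
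derivation of $K$, and Lemma~\ref{lem:id} provides the two proofs. The joined
proof has flow $\Y(\AF(\Phi))=\AF(\Phi)$ by Lemma~\ref{lem:rigid}.
\end{proof}

\section{Conclusion and Future Work}

That cut elimination in $\BV$ is yanking does not depend on how the cuts are
eliminated. It follows from the admissibility of the up-rules and from the
freedom to relabel the components of a flow independently.

\paragraph*{Categorical Models.}
The soundness of strong $\BV$-categories~\cite[Theorem~23]{ASZ} relies on
splitting only through~\eqref{eq:main}. The rest of that argument maps the
interpretation of $\Phi$, by a faithful functor, to the value of $\AF(\Phi)$ in
a compact closed category, where yanking is an identity. It can therefore be
based on Theorem~\ref{thm:main} without change.

\paragraph*{Arbitrary Premises.}
It is conjectured in~\cite[Section~8]{ASZ} that, for every $\SBV$-derivation
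$\Phi$, some $\SBV$-derivation with the same premise and conclusion has flow
$\Y(\AF(\Phi))$. Theorem~\ref{thm:main} proves this for premises without
$\otimes$. We do not settle the general case, in which up-rules can no longer be
avoided. By Lemmas~\ref{lem:link} and~\ref{lem:cycle} and the same renaming, it
would suffice to find, between any two formulas joined by an $\SBV$-derivation,
a derivation in which every $\aiu$ precedes every $\aid$. No control over its
flow would be needed. Stra\ss burger~\cite{Str} has recently proved
decompositions of this kind for linear, classical and some modal logics.

\end{document}
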